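\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ucI}{\underline{\cI}}
\newcommand{\ucG}{\underline{\cG}}

\begin{document}

\title[Effective resolution by generic maximal contact]{Effective resolution of singularities\\ by generic maximal contact}
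\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierstone, Grigoriev, Milman and W{\l}odarczyk showed that a subvariety and a simple normal crossings divisor of degrees at most $d$ in $\IP^n$, in characteristic zero, have a log resolution whose degree is explicitly bounded in terms of $(n,d)$. We give a short proof that assumes no theorem on resolution of singularities. The induction on dimension uses one generic hypersurface of maximal contact, so nothing has to be glued, and the estimates come from B\'ezout's inequality. The resolution is embedded in $\IP^{2n+1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By the \emph{degree} of a subvariety of $\IP^n$ we mean its total degree: every irreducible component, whatever its dimension, contributes its usual degree. In answer to a question of Birkar, Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite[Theorem 1.1]{BGMW} proved that a pair of bounded degree has a log resolution of explicitly bounded degree.

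This article gives a simpler proof of their theorem, with a bound that fits on one line. Write $f^{[j]}$ for the $j$th iterate of a function $f$ on the positive integers, and set
\[
f^*(x):=f^{[x^4]}(x),\qquad \Phi_1(x):=2^{x^{2^x}},\qquad \Phi_{m+1}:=\Phi_m^*\circ\Phi_m^*.
\]
Each $\Phi_m$ is increasing, and $\Phi_{m+1}(x)\geq\Phi_m(x)\geq x^{2x}$.

\begin{theorem}\label{thm:main}
Over an algebraically closed field of characteristic zero, let $X\subset\IP^n$ be a closed subvariety and $E\subset\IP^n$ a reduced simple normal crossings (snc) divisor, each of degree at most $d$. Set
\[
n':=2n+1,\qquad d':=\Phi_{n+1}(n+d+2).
\]
Then there are a log resolution $(X',E')\subset Z'$ of $(X,E)$ and an embedding $Z'\subset\IP^{n'}$ in which $Z'$, $X'$ and $E'$ have degrees at most $d'$. The morphism $Z'\to\IP^n$ is an isomorphism over the complement of $\Sing X\cup(X\cap E)$.
\end{theorem}

\emph{Log resolution} has the same meaning as in \cite{BGMW}. The morphism $Z'\to\IP^n$ is a composite of blowings-up whose centres are smooth and snc with the successive transforms of $E$, where each transform includes the new exceptional divisor. The strict transform $X'$ is smooth, birational to $X$, and snc with the last transform $E'$. We do not assume that $X$ is irreducible or equidimensional.

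Since $\Phi_1$ lies in the Grzegorczyk class $\cE^3$ and iteration raises the class by at most one, $\Phi_{n+1}$ lies in $\cE^{n+3}$. This is also the class obtained in \cite{BGMW}.

The proof in \cite{BGMW}, like its predecessor \cite{BGMW11}, starts from a functorial resolution algorithm \cite{BM97,BM08,W05} and follows it through an atlas of affine charts. It tracks seven parameters, and it relies on the effective Nullstellensatz and on bounds for ideal membership. Two observations allow us to do without all of these.

First, a generic linear combination $\sum t_i\tau_i$ of the candidates for maximal contact, with coefficients in $k(t_1,\ldots,t_r)$, serves at all points of the original variety at once. The centres obtained from it are tangent to the derivations $\partial/\partial t_i$, so they are defined over $k$ (Lemma \ref{lem:generic}). This replaces the usual proofs that the choice of maximal contact is irrelevant, which are surveyed in \cite[\S1.1]{W26}. No desingularization invariant or equivalence of marked ideals is needed.

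Secondly, the centre $C$ of a blowing-up determines a projective embedding of the result, by forms of degree $1+\deg C$. The product of these numbers along a sequence of blowings-up controls every other quantity (Lemma \ref{lem:cost}). It is the only parameter that we track.

The remaining ingredients are not new, although we prove them. Marked ideals, maximal contact and reduction to the monomial case come from the work of Hironaka \cite{Hi}, Giraud \cite{Gi}, Villamayor \cite{V} and Bierstone--Milman \cite{BM97}; our arrangement of the steps follows W{\l}odarczyk \cite{W05} and Koll\'ar \cite{K}. The coefficient and companion ideals are taken in Koll\'ar's form. The inclusion \eqref{eq:MC} is his MC-invariance, and its use in Lemma \ref{lem:generic} is an infinitesimal version of W{\l}odarczyk's homogenization argument. Vector fields are known to lift to functorial resolutions \cite{GKK}; here a lifting property takes the place of functoriality as the inductive hypothesis. Descent of ideals stable under derivations is standard (cf.\ \cite[Proposition 3.4.3]{ATW}), and Lemma \ref{lem:cone} is Mumford's argument with cones \cite{M}. For recursive bounds obtained from compactness and decidability, in the Nash category, see \cite{D}. We make no claim about functoriality or bit complexity.

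\section{Degree bounds}\label{sec:deg}

From now on $k$ is any field of characteristic zero. A \emph{variety} is a reduced locally closed subscheme of some $\IP^N_k$, and its degree is that of its closure. Points are closed unless they are called generic. We use the following textbook facts (see \cite[Chapters 8, 12]{F} and \cite{Ha}).
\begin{itemize}
\item B\'ezout's inequality: $\deg(A\cap B)\leq\deg A\cdot\deg B$. Moreover, a form of degree $a$ that is not identically zero on a smooth irreducible variety $A$ cuts out a divisor of degree at most $a\deg A$, counted with multiplicities.
\item The multiplicity of a variety at a point is at most its degree.
\item Over $\bar k$, an irreducible variety of dimension $m$ and degree $b$ spans a linear space of dimension less than $m+b$.
\item Over $\bar k$, a general projection embeds a smooth projective $n$-fold in $\IP^{2n+1}$.
\end{itemize}

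Throughout, $Y\subset\IP^N_k$ is a smooth variety of pure dimension $m$. An ideal $\cI\subset\cO_Y$ is \emph{generated in degree $a$} if it is the ideal sheaf defined by some forms of degree $a$. It is then generated in every larger degree. The \emph{derivative ideal} $\cD\cI$ is generated by the local sections of $\cI$ and their derivatives along vector fields. At each point, $\cD$ lowers a positive order by exactly one.

\begin{lemma}\label{lem:cone}
Let $A\subset Y$ be a closed subvariety. The forms of degree $\deg A$ that vanish on $A$ generate its ideal $\cI_A\subset\cO_Y$ outside $\Sing A$. If $A$ is a divisor, they generate $\cI_A$ everywhere.
\end{lemma}

\begin{proof}
We can assume that $k=\bar k$ and, by multiplying forms, that $A$ is irreducible, of dimension $a<N$. Fix $p\in Y$. The projection $\lambda$ from a general linear space of dimension $N-a-2$ maps $\bar A$ finitely onto a hypersurface in $\IP^{a+1}$. Its equation pulls back to a form $f$ of degree at most $\deg A$. The centre of projection misses the cone over $\bar A$ with vertex $p$, so no point of $\bar A\setminus\{p\}$ maps to $\lambda(p)$. In particular, $f(p)\neq0$ if $p\notin A$.

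Let $p\in A$, and suppose that $M$ is a smooth germ of dimension $a+1$ at $p$ containing the germ of $A$. A general $\lambda$ is \'etale on $M$. Then $\lambda|_{\bar A}$ is finite and its fibre over $\lambda(p)$ is the reduced point $p$, so it is a closed embedding over a neighbourhood of $\lambda(p)$. Comparing completed local rings, we see that $f$ generates the ideal of $A$ in $M$. If $A$ is a divisor, take $M=Y$. If $A$ is smooth at $p$, then $M$ can be chosen tangent to any given vector. Hence the differentials of the forms $f$ span the conormal space of $A$ in $\IP^N$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\cI\subset\cO_Y$ be generated in degree $a\geq1$, and let $b=\deg Y$.
\begin{enumerate}
\item If $\cI_p\neq0$, then $\ord_p\cI\leq ab$.
\item If $\cL\supset\cI$ is an invertible ideal, then $\cL^{-1}\cI$ is generated in degree $ab$.
\item $\cD\cI$ is generated in degree $a+(m+1)b^2$.
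\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ run over forms of degree $a$ generating $\cI$.

(1) Some $f$ is nonzero on the component of $Y$ through $p$. The multiplicity at $p$ of its divisor on that component is at most $ab$.

(2) On each component $Y_i$ of $Y$, the ideal $\cL^{-1}f$ is either zero or the ideal of an effective divisor of degree at most $a\deg Y_i$. So $\cL^{-1}f$ is a product of ideals of components of $Y$ and of prime divisors, of total degree at most $ab$. Apply Lemma \ref{lem:cone} to each factor.

(3) Replace $\IP^N$ by the span of $Y$, so that $Y$ has codimension $q\leq(m+1)b$. By Lemma \ref{lem:cone}, the ideal of $Y$ in $\IP^N\setminus(\bar Y\setminus Y)$ is generated by forms of degree $b$. For any $q$ of them, $g_1,\ldots,g_q$, consider the $(q+1)$-minors of the Jacobian matrix of $(f,g_1,\ldots,g_q)$. They have degree at most $a+qb$. In the chart $x_0=1$, the minors that omit the column $\partial/\partial x_0$ are the derivatives of $f$ along certain vector fields on $Y$, and these fields span the tangent bundle by the Jacobian criterion. By Euler's formula, the other minors add nothing modulo $f$. So $\cI$ and the minors generate $\cD\cI$.
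\end{proof}

\section{Blowing up}\label{sec:blup}

Let $E$ be a reduced snc divisor on $Y$. A \emph{stratum} is an irreducible component of an intersection of one or more irreducible components $E_i$ of $E$. By B\'ezout's inequality,
\begin{equation}\label{eq:strata}
\sum_{\text{strata }A}\deg A<\prod_i(1+\deg E_i)\leq2^{\deg E}.
\end{equation}

A smooth closed subvariety $W$ is \emph{snc with $E$} if, at each $p\in W$, the equations of those $E_i\ni p$ that do not contain the germ of $W$ restrict to part of a coordinate system on $W$. These restrictions define an snc divisor $E_W$ on $W$.

We only blow up centres $C$ that are smooth and snc with $E$. The \emph{transform} $E'$ is the reduced inverse image of $E\cup C$. A component of $Y$ contained in $C$ disappears. For a sequence of blowings-up $Y'\to Y$, \emph{the letter $e$ always denotes a local generator of the product of the pull-backs to $Y'$ of the ideals of all the centres}.

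\begin{remark}\label{rem:snc}
Let $C\subset W$ be smooth, with $W$ snc with $E$. By definition, $C$ is snc with $E$ if and only if it is snc with $E_W$. In this case $C$, $W$ and the $E_i$ are coordinate subspaces in one local coordinate system: choose equations of $W$, then equations of $C$ in $W$, then coordinates on $C$, including at each stage the relevant equations of the $E_i$. The charts of the blowing-up of $C$ now show that the strict transform $W'$ is the blowing-up of $W$, that it has ideal $e^{-1}\cI_W\cO_{Y'}$ and is snc with $E'$, and that $E'_{W'}=(E_W)'$. The same therefore holds for any sequence whose centres lie in the strict transforms of $W$.
\end{remark}

\subsection{The cost of a sequence}
Let $f_j$ be forms of degree $\deg C$ generating $\cI_C$ (Lemma \ref{lem:cone}). The products $x_if_j$ with the homogeneous coordinates give the Segre embedding of the blowing-up $Y'$. Hence the larger system of \emph{all} forms of degree $1+\deg C$ vanishing on $C$ also embeds $Y'$ in a projective space. We always use this embedding.

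\begin{definition}
The \emph{cost} of a sequence of blowings-up with centres $C_j\subset Y_j$ is $\prod_j(1+\deg C_j)$, where the $Y_j$ are successively embedded as above.
\end{definition}

Cost is multiplicative under composition. The forms that we use depend only on the closure of the centre. So the embeddings and the cost are compatible with extension of $k$, with passage to a subvariety containing the centres, and with passage to an open subset meeting them densely.

\begin{lemma}\label{lem:cost}
Let $Y'\to Y$ be a sequence of cost $c$.
\begin{enumerate}
\item The strict transform $A'$ of a closed subvariety $A\subset Y$ has degree at most $c^{\dim A}\deg A$.
\item If $\cI$ is generated in degree $a$, then so is $\cI\cO_{Y'}$.
\item $\deg E'\leq(\deg E+c-1)\deg Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), it suffices to treat one blowing-up.

(1) Assume that $k=\bar k$ and that $A\not\subset C$ is irreducible. Then $\dim A$ general hyperplanes meet $A'$ in $\deg A'$ points, none of them over $C$. These are isolated points of the intersection of $A$ with $\dim A$ hypersurfaces of degree $c$.

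(2) The $x_if_j$ are linear forms on $Y'$, and $Y'$ is covered by the open sets on which $Y'\to Y$ is given by $(x_0f_j:\cdots:x_Nf_j)$. So the forms $g(x_0f_j,\ldots,x_Nf_j)=gf_j^a$ generate $\cI\cO_{Y'}$, as $g$ runs over generators of $\cI$ of degree $a$.

(3) By (2) and Lemma \ref{lem:cone}, the invertible ideal $e\,\cI_E\cO_{Y'}$ is generated in degree $\deg E+\sum\deg C_j\leq\deg E+c-1$. Its zero set is $E'$. Apply B\'ezout's inequality on each component of $Y'$.
\end{proof}

\subsection{Derivations}
A \emph{derivation on $Y$} means a derivation $\delta$ of the structure sheaf of an open subset of $Y$, such that $\delta(k)\subset k$. It is important that we do not require $\delta(k)=0$; the derivations with $\delta(k)=0$ are the vector fields. All assertions about $\delta$ are made over its domain.

We say that $\delta$ is \emph{tangent} to a closed subvariety $A$ if $\delta\cI_A\subset\cI_A$. Since $A$ is reduced, this can be checked on a dense open subset of $A$. Tangency therefore passes to irreducible components and to closures. It also passes to strict transforms, provided that $\delta$, acting on rational functions, remains regular after blowing up.

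\begin{lemma}\label{lem:der}
\emph{(1)} A derivation tangent to $C$ is regular on the blowing-up of $C$, and is tangent to the exceptional divisor.

\emph{(2)} For a vector field $\theta$ on $Y$ and any sequence $Y'\to Y$, the vector field $e\theta$ and the function $\theta(e)$ are regular on $Y'$.
\end{lemma}

\begin{proof}
A chart of the blowing-up is obtained by fixing $x\in\cI_C$ and adjoining the quotients $y/x$, $y\in\cI_C$. We have $\delta(y/x)=\delta(y)/x-(y/x)\,\delta(x)/x$ for every derivation $\delta$. This gives (1), and it gives (2) for one blowing-up with $e=x$. The identity $\theta(e_1e_2)=e_2\theta(e_1)+(e_1\theta)(e_2)$ extends (2) to other generators $e$ and, by induction, to sequences.
\end{proof}

We call a sequence \emph{$\delta$-invariant} if $\delta$ is tangent to each centre in turn. This makes sense by Lemma \ref{lem:der}(1), and it is a local condition on $Y$.

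\section{Marked ideals}\label{sec:marked}

A \emph{marked ideal} of dimension $m$ is a quadruple $\ucI=(Y,E,\cI,\mu)$, with $Y$ and $E$ as above, $\cI\subset\cO_Y$ an ideal and $\mu$ a positive integer. Its \emph{cosupport} is the closed set
\[
\cosupp\ucI:=\{p:\ord_p\cI\geq\mu\}=V(\cD^{\mu-1}\cI).
\]
A blowing-up is \emph{admissible} if its centre $C$ lies in the cosupport. Then $\cI\subset\cI_C^\mu$, and the \emph{transform} of $\ucI$ is $\ucI'=(Y',E',\cI',\mu)$, where $\cI'=e^{-\mu}\cI\cO_{Y'}$. The same formula holds for a sequence of admissible blowings-up, all of whose centres lie over $\cosupp\ucI$. Such a sequence is a \emph{resolution} if $\cosupp\ucI'=\emptyset$.

\begin{definition}
A \emph{symmetry} of $\ucI$ is a derivation on $Y$ that is tangent to $E$ and preserves $\cI$. An admissible sequence is \emph{invariant} if it is $\delta$-invariant for every symmetry $\delta$. We say that $\ucI$ has \emph{size at most $D$} if $\cI$ is generated in degree $D$ and the numbers $\deg Y$, $\deg E$, $\mu$ and $m+2$ are at most $D$.
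\end{definition}

After an invariant sequence, a symmetry $\delta$ is tangent to each component of $E'$ and preserves $\cI\cO_{Y'}$. It therefore preserves the quotient of $\cI\cO_{Y'}$ by any monomial in the components of $E'$. In particular, $\delta$ is a symmetry of $\ucI'$, so composites of invariant sequences are invariant.

\begin{theorem}\label{thm:marked}
Let $m\geq1$. Over any field of characteristic zero, a marked ideal of dimension at most $m$ and size at most $D$ has an invariant resolution of cost at most $\Phi_m(D)$.
\end{theorem}

We prove this in Sections \ref{sec:coeff} and \ref{sec:rec}. First we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a subvariety $A$, let $\cP(A)$ be the ideal generated by the forms of degree $\deg A$ vanishing on $A$. By Lemma \ref{lem:cone}, it has zero set $A$ and equals $\cI_A$ outside $\Sing A$. Let $X_1,\ldots,X_r$, $r\leq d$, be the irreducible components of $X$. Starting with $Z=\IP^n$, we keep the letters $Z$, $E$ and $X_i$ for the current ambient variety, divisor and strict transforms.

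We first separate the components. Apply Theorem \ref{thm:marked}, with $\mu=1$, to $\prod_{i<j}(\cP(X_i)+\cP(X_j))$, which is generated in degree $d^3$. The centres lie over $\Sing X$. The pull-back of the product is invertible, hence so is the pull-back $\cL$ of each factor. The strict transforms of $X_i$ and $X_j$ lie in the zero sets of the pull-backs of $\cP(X_i)$ and $\cP(X_j)$ divided by $\cL$, and these zero sets are disjoint.

Next, for $i=1,\ldots,r$ in turn, take the resolution of $(Z,E,\cP(X_i),1)$ given by Theorem \ref{thm:marked}. Some centre contains the strict transform of $X_i$, because the cosupport becomes empty. Stop just before the first such centre $C$. Nothing has changed near the generic point of $X_i$, so the cosupport equals $X_i$ there. Thus $X_i$ is a component of $C$; in particular, it is smooth and snc with $E$. These blowings-up do not affect a neighbourhood of the other $X_j$. After $r$ such sequences we have a log resolution.

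All centres lie over $X$. Suppose that some centre meets the inverse image of a point $p\in X\setminus(\Sing X\cup E)$ of the original pair, and let $C$ be the first one. It belongs to the sequence for the component $X_i$ through $p$. Near $p$, we have $C\subset X_i$, and every vector field tangent to $X_i$ is a symmetry, hence is tangent to $C$. So $C=X_i$ near $p$, contrary to our stopping rule. This proves the last assertion of the theorem.

Finally, let $D=n+d+2$. If $x\geq D$ bounds the cost so far, then $d^3$ and the degrees of $Z$, $E$ and $\bigcup X_i$ are at most $x^{n+3}\leq\Phi_n(x)$, by Lemma \ref{lem:cost}. The next sequence therefore raises the cost to at most $x\,\Phi_n^{[2]}(x)\leq\Phi_n^{[3]}(x)$. There are at most $d+1$ sequences, so the final degrees are at most $\Phi_n^{[3d+4]}(D)\leq\Phi_{n+1}(D)$. A general projection embeds $Z'$ in $\IP^{2n+1}$ and preserves these degrees.
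\end{proof}

\begin{remark}
The version in terms of equations \cite[Theorem 1.2]{BGMW} follows. A subvariety of $\IP^n$ defined by forms of degree at most $d$ is the zero set of $n+1$ forms of degree $d$, so its degree is at most $d^{n+1}$. In the other direction, Lemma \ref{lem:cone} shows that $Z'$, $X'$ and $E'$ in Theorem \ref{thm:main} are cut out, as schemes, by forms of degree $d'$.
\end{remark}

\section{The coefficient ideal and generic maximal contact}\label{sec:coeff}

Let $\ucI=(Y,E,\cI,\mu)$ have dimension $m\geq1$ and size at most $D$. Give $\cD^j\cI$ the \emph{weight} $\mu-j$, for $0\leq j<\mu$, and write $\cT:=\cD^{\mu-1}\cI$. The \emph{coefficient ideal} $\cC$ is the sum of all products of these ideals having total weight at least $\mu!$. Differentiation lowers the weight by one, and multiplication by $\cT$ restores it. So Leibniz's rule gives
\begin{equation}\label{eq:MC}
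\cT\cdot\cD\cC\subset\cC.
\end{equation}
Every symmetry $\delta$ preserves the ideals $\cD^j\cI$, because $[\delta,\theta]$ is a vector field whenever $\theta$ is. Hence $\delta$ preserves $\cT$ and $\cC$.

By Lemma \ref{lem:ideal}(3), each $\cD^j\cI$, $j<\mu$, is generated in degree $D+(D-1)D^3\leq D^4$. Products of at most $\mu!$ factors suffice for $\cC$, so $\cC$ is generated in degree $D!\,D^4\leq D^{2D}$.

Given an admissible sequence $Y'\to Y$, set $\cI^{(j)}:=e^{j-\mu}(\cD^j\cI)\cO_{Y'}$ for $0\leq j\leq\mu$. If $f\in\cD^j\cI$ and $\theta$ is a vector field on $Y$, then
\[
(e\theta)(e^{j-\mu}f)=e^{j+1-\mu}\theta(f)+(j-\mu)\,\theta(e)\,e^{j-\mu}f.
\]
Since $\cI^{(0)}=\cI'$, Lemma \ref{lem:der}(2) and induction on $j$ give
\begin{equation}\label{eq:giraud}
\cI^{(j)}\subset\cD^j\cI'\quad(j\leq\mu),\qquad
(e\theta)\,\cI^{(j)}\subset\cI^{(j)}+\cI^{(j+1)}\quad(j<\mu).
\end{equation}
In particular,
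\begin{equation}\label{eq:T}
\text{if $h\in\cT$, then $h/e$ lies in $\cD^{\mu-1}\cI'$ and vanishes on $\cosupp\ucI'$.}
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $W\subset Y$ be smooth, closed, of pure dimension and snc with $E$. Set $\ucI_W:=(W,E_W,\cC|_W,\mu!)$.
\begin{enumerate}
\item The centres of an admissible sequence for $\ucI_W$ define an admissible sequence for $\ucI$ of the same cost, and $\cosupp(\ucI_W)'=W'\cap\cosupp\ucI'$.
\item If the first sequence is invariant, then the second is $\delta$-invariant for every derivation $\delta$ on $Y$ that is tangent to $W$ and $E$ and preserves $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on the length and Remark \ref{rem:snc}, we need only prove the equality of cosupports for a sequence that is admissible for both. The ideal of $(\ucI_W)'$ is the restriction to $W'$ of $\cC':=e^{-\mu!}\cC\cO_{Y'}$. On $\cosupp\ucI'$, each $\cI^{(j)}$ has order at least $\mu-j$ by \eqref{eq:giraud}, so $\cC'$ has order at least $\mu!$. This gives one inclusion.

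Conversely, let $p\in\cosupp(\ucI_W)'$. For $j<\mu$, the ideal $\cC'$ contains $(\cI^{(j)})^{\mu!/(\mu-j)}$, so $\cI^{(j)}|_{W'}$ has order at least $\mu-j$ at $p$. Near the image of $p$, choose equations $z_l$ of $W$ and vector fields $\theta_i$ such that $(\theta_iz_l)$ is the identity matrix. The $z_l/e$ are equations of $W'$, and
\[
(e\theta_i)(z_l/e)=\theta_i(z_l)-\theta_i(e)\,z_l/e.
\]
So the values of the $e\theta_i$ at $p$ span a complement to $T_pW'$.

We show that $\ord_p\cI^{(j)}\geq\mu-j$ by descending induction on $j$; the case $j=\mu$ is trivial. Suppose that $g\in\cI^{(j)}_p$ has minimal order $b$, and that $b<\mu-j$. The initial form of $g$ vanishes on $T_pW'$. By \eqref{eq:giraud} and induction, each $(e\theta_i)g$ has order at least $b$, so the initial form has zero derivative in the complementary directions. It is therefore zero, a contradiction. The case $j=0$ says that $p\in\cosupp\ucI'$.

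(2) The derivation $\delta$ induces a symmetry of $\ucI_W$. If $\delta$ is tangent to the centres so far, then it is regular on $Y'$ and tangent to $W'$. The derivation it induces on $W'$ is tangent to the next centre, hence so is $\delta$.
\end{proof}

A function $z$ is \emph{transverse to $E$} at $p$ if $z$ and the equations of the components of $E$ through $p$ form part of a coordinate system centred at $p$. The next lemma is the main point of the proof.

\begin{lemma}[Generic maximal contact]\label{lem:generic}
Assume that, for every $p\in\cosupp\ucI$, some element of $\cT_p$ is transverse to $E$ at $p$. Then there is a marked ideal of dimension $m-1$ and size at most $D^{2D}$, over an extension of $k$, such that each of its invariant resolutions yields an invariant resolution of $\ucI$ of the same cost.
\end{lemma}

\begin{proof}
\emph{The hypersurface.} Let $\tau_1,\ldots,\tau_r$ be forms of degree $D^4$ generating $\cT$. Take indeterminates $t_i$, and set
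\[
L:=k(t_1,\ldots,t_r),\qquad \tau:=t_1\tau_1+\cdots+t_r\tau_r.
\]
Extension from $k$ to $L$ preserves irreducibility and commutes with $\cD$. Each point $p\in Y$ gives a point $p_L\in Y_L$, with residue field $k(p)(t_1,\ldots,t_r)$.

Let $U\subset Y_L$ be the set where $\tau$, viewed locally as a function, is either nonzero or transverse to $E_L$. It is open: its complement is the set where the restriction of $\tau$ to $Y_L$ or to some stratum has order at least two. Moreover,
\begin{equation}\label{eq:full}
p_L\in U\quad\text{for every }p\in Y.
\end{equation}
Indeed, if $p\notin\cosupp\ucI$, then some $\tau_i(p)\neq0$. Otherwise all $\tau_i(p)=0$ and, by hypothesis, some $d\tau_i(p)$ is outside the span of the conormals to the components of $E$ at $p$. In both cases $\tau$ has the same property at $p_L$, because the $t_i$ are linearly independent over $k(p)$.

Let $\ucI_U$ be the restriction to $U$ of the extension of $\ucI$ to $L$. The hypersurface $H:=U\cap V(\tau)$ is smooth and snc with $E_L$. Form the marked ideal $\ucI_H$ from $\ucI_U$ as in Lemma \ref{lem:restrict}. It has size at most $D^{2D}$, since $H$ and $E_H$ have degrees at most $D^5$.

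Take an invariant resolution of $\ucI_H$, with centres $C_j^*$. It defines an admissible sequence $(U_j)$ for $\ucI_U$. If $z\in\cT$ is a local equation of $H$, then $z/e$ is an equation of its strict transform, which therefore contains the cosupport by \eqref{eq:T}. By Lemma \ref{lem:restrict}(1), the sequence $(U_j)$ is a resolution of $\ucI_U$.

\smallskip\noindent
\emph{Invariance.} Let $\delta$ be a symmetry of $\ucI_U$. Near a point of $H$, choose a vector field $\theta$ that kills the equations of the components of $E_L$ and satisfies $\theta(z)=1$. Then $h:=\delta(z)$ lies in $\cT$. The derivation $\delta-h\theta$ kills $z$, is tangent to $E_L$, and preserves $\cC$ by \eqref{eq:MC}. By Lemma \ref{lem:restrict}(2), it is tangent to every $C_j^*$. On the other hand, on $U_j$ we have
\[
h\theta=(h/e)\cdot e\theta,
\]
where $e\theta$ is regular and $h/e$ vanishes on $C_j^*$, by Lemma \ref{lem:der}(2) and \eqref{eq:T}. So $h\theta$ is tangent to $C_j^*$, and hence so is $\delta$.

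\smallskip\noindent
\emph{Descent.} Suppose that we have constructed an admissible sequence $Y_j\to Y$ for $\ucI$ such that $U_j$ is the part of $(Y_j)_L$ over $U$. The derivations $\partial/\partial t_i$ are symmetries of $\ucI_U$, so they are tangent to the closure of $C_j^*$ in $(Y_j)_L$. Over an affine open subset $\Spec R\subset Y_j$, the ideal $\mathfrak a$ of this closure is generated by polynomials in $R[t_1,\ldots,t_r]$. Being stable under the $\partial/\partial t_i$, it contains the coefficients of each such polynomial, by Taylor's formula. So $\mathfrak a$ is generated by $\mathfrak a\cap R$. In other words, the closure of $C_j^*$ is $(C_j)_L$ for a closed subvariety $C_j\subset Y_j$.

By \eqref{eq:full}, $p_L\in U_j$ for every $p\in Y_j$. Smoothness, the snc condition and the order of an ideal at $p$ can all be tested at $p_L$. Hence $C_j$ is an admissible centre, and we can continue. For the same reason, the last cosupport is empty. We obtain a resolution of $\ucI$, of the same cost because $C_j^*$ is dense in $(C_j)_L$.

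Finally, a symmetry $\delta$ of $\ucI$ extends to a symmetry of $\ucI_U$ by setting $\delta(t_i)=0$. It is therefore tangent to each $(C_j)_L$, and so to each $C_j$.
\end{proof}

\section{Desingularization algorithm and recursive estimate}\label{sec:rec}

We prove Theorem \ref{thm:marked} by induction on $m$, for all fields at once. Let $\ucI=(Y,E,\cI,\mu)$ have size at most $D$. We begin by blowing up the union of the components of $Y$ on which $\cI=0$. This is invariant and costs at most $D+1$. Afterwards $\cI$ has order at most $D^2$ everywhere, by Lemma \ref{lem:ideal}(1) applied to the original $Y$.

\medskip\noindent
\emph{Base case.} If $\dim Y=0$, we have finished. If $\dim Y=1$, then $\cI$ is the ideal of an effective divisor of degree at most $D^2$. Blowing up a point $p$ of the cosupport lowers its coefficient by $\mu$ and costs $1+[k(p):k]\leq2^{[k(p):k]}$. It is invariant, because a derivation that preserves $(u^a)$, where $u$ is a local coordinate and $a\geq1$, preserves $(u)$. So $\ucI$ has an invariant resolution of cost at most $(D+1)2^{D^2}\leq\Phi_1(D)$.

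\medskip
Now let $\dim Y=m\geq2$, and assume the theorem in smaller dimensions. We first construct the resolution and then bound its cost.

\medskip\noindent
{\bf Step I. Maximal order case.} Suppose that $\ord_p\cI\leq\mu$ for all $p\in Y$. We resolve $\ucI$ invariantly by using the inductive hypothesis $m+1$ times. Each time, it is applied to a marked ideal of size at most $y^{2y}$, where $y$ bounds the size of the current transform of $\ucI$.

Call the strict transforms of the components of $E$ \emph{old}. For $s=m,\ldots,1$ in turn, assume that no point of the current cosupport lies on more than $s$ old components; this is automatic for $s=m$. Work in the open set of points lying on at most $s$ old components. There the points lying on exactly $s$ of them form a smooth closed subvariety $W$ of dimension $m-s$, snc with the current divisor. Restrict the current marked ideal to $W$ as in Lemma \ref{lem:restrict}. The result has size at most $y^{2y}$, by \eqref{eq:strata} and the bound on $\cC$. Take an invariant resolution of it.

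Its centres are closed subsets of the successive cosupports, so they are closed in the whole ambient variety. They define an admissible sequence by Lemma \ref{lem:restrict}(1). This sequence is invariant by Lemma \ref{lem:restrict}(2), since symmetries are tangent to strata and preserve $\cC$. Afterwards $W'$ misses the cosupport. If $u_1,\ldots,u_s$ are the equations of the old components at a point of $W$, then by Remark \ref{rem:snc} the $u_i/e$ define their strict transforms and together define $W'$. So every point of the cosupport now lies on fewer than $s$ old components.

After these $m$ sequences, with composite $Y'\to Y$, the cosupport meets no old component. We claim that $\ucI'$ satisfies the hypothesis of Lemma \ref{lem:generic}. Let $p'\in\cosupp\ucI'$ lie over $p\in Y$. Since $\ord_p\cI=\mu$, some $z\in(\cD^{\mu-1}\cI)_p$ defines a smooth hypersurface near $p$. Apply \eqref{eq:T} and Remark \ref{rem:snc} at each blowing-up, starting with the empty divisor. Inductively, the strict transform of this hypersurface has equation $z/e$, is snc with the exceptional divisor, and contains the next centre. None of its components is exceptional, and near $p'$ the exceptional divisor is all of $E'$. So $z/e\in\cD^{\mu-1}\cI'$ is transverse to $E'$ at $p'$, as claimed.

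Lemma \ref{lem:generic} and one more use of the inductive hypothesis complete Step I.

\medskip\noindent
{\bf Step II. Reduction to the monomial case.} We now write $\ucI$ for the current transform of the given marked ideal. We carry along a second ideal $\cR$, initially equal to $\cI$. Both $\cI$ and $\cR$ will always be quotients of the pull-back of the original ideal by monomials in the components of $E$. In particular, the original symmetries preserve both.

For $\nu=D^2,\ldots,1$ in turn, assume that $\cR$ has order at most $\nu$ on $\cosupp\ucI$; this holds for $\nu=D^2$. Define the \emph{companion ideal}
\[
\ucG:=(Y,\,E,\,\cR^\mu+\cI^\nu,\,\mu\nu).
\]
Its order at any point $p$ is $\min(\mu\ord_p\cR,\ \nu\ord_p\cI)\leq\mu\nu$, so Step I resolves it. The cosupport of $\ucG$ is the intersection of those of $(Y,E,\cR,\nu)$ and $\ucI$. Hence each blowing-up is admissible for these two marked ideals, and the transform of $\cR^\mu+\cI^\nu$ is $(\cR')^\mu+(\cI')^\nu$, where $\cR'=e^{-\nu}\cR\cO_{Y'}$. At the end, $\cR'$ has order at most $\nu-1$ on $\cosupp\ucI'$, and we continue with $\cR'$ and $\ucI'$.

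After the round $\nu=1$, the ideal $\cR$ is trivial near the cosupport. So, near each point $p$ of the cosupport, $\cI$ is generated by a monomial $\prod u_i^{a_i}$ in the equations of the components of $E$ through $p$.

\medskip\noindent
{\bf Step III. Monomial case.} Near $p$, an irreducible component $C$ of the cosupport has the form $\{u_i=0:i\in\Lambda\}$, where $\Lambda$ is minimal subject to $\sum_{i\in\Lambda}a_i\geq\mu$. Thus $C$ is a stratum, and its blowing-up is admissible and invariant. In the $u_l$-chart, $l\in\Lambda$, the transform is again a monomial. The exponent $a_l$ is replaced by $\sum_{i\in\Lambda}a_i-\mu$, which is less than $a_l$ by minimality, and the other exponents are unchanged. So the order at every point over $p\in C$ is less than $\ord_p\cI$.

List the components $C_1,\ldots,C_r$ of the cosupport, and blow up their strict transforms in this order. We call this a \emph{sweep}. When its turn comes, $C_i$ is still a component of the cosupport, because nothing has changed near its generic point. After the sweep, every point of the cosupport lies over one of the $r$ centres. Hence the maximum order on the cosupport has dropped. Repeated sweeps resolve $\ucI$.

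Suppose that $\ucI$ has size at most $y$ at the start of a sweep. By \eqref{eq:strata}, $r<2^y$ and $\deg C_i<2^y$. By Lemma \ref{lem:cost}(1), the cost $c_i$ of the first $i$ blowings-up satisfies
\[
c_{i+1}\leq c_i\,(1+c_i^{m-1}\deg C_{i+1})\leq2^yc_i^m.
\]
So $\log_2c_r\leq y(1+m+\cdots+m^{r-1})\leq y^r$, and the sweep costs at most $\Phi_1(y)$.

\medskip\noindent
{\bf The estimate.} Let $f:=\Phi_{m-1}$, and recall that $f(x)\geq x^{2x}$ and $D\geq m+2\geq4$. By a \emph{move} we mean the initial blowing-up, one use of the inductive hypothesis, or one sweep.

Suppose that $x\geq D$ bounds the total cost of the moves made so far. By Lemma \ref{lem:cost}, the current $Y$ and $E$ have degrees at most $x^{m+1}$ and $x^{m+3}$, and the pull-back of the original ideal is generated in degree $D$. By Lemma \ref{lem:ideal}(2), the current $\cI$ and $\cR$ are generated in degree $x^{m+2}$. Since $\mu\leq D$ and $\nu\leq D^2$, the current transforms of $\ucI$ and $\ucG$ have size at most $x^{m+4}\leq f(x)$. With $y=f(x)$, the next move costs at most $f(y^{2y})\leq f^{[3]}(x)$. So the total cost after this move is at most
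\[
x\,f^{[3]}(x)\leq f^{[4]}(x).
\]

Up to the end of Step II there are at most $1+(m+1)D^2\leq D^3-1$ moves. At that point, the total cost and the size of $\ucI$ are both at most
\[
f^{[4D^3-3]}(D)\leq f^*(D)=:D_1.
\]
By Lemma \ref{lem:ideal}(1), the order of $\cI$ is then at most $D_1^2$, so Step III needs at most $D_1^2$ sweeps. The cost of the whole resolution is therefore at most
\[
f^{[4D_1^2]}(D_1)\leq f^*(D_1)=\Phi_m(D).
\]
This proves Theorem \ref{thm:marked}. \qed

\end{document}
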